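\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Act}{\mathsf{A}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\fsum}{\mathit{sum}}
\newcommand{\fmax}{\mathit{max}}
\newcommand{\win}[1]{\langle\!\langle 1\rangle\!\rangle_{\mathit{#1}}^{\mathit{event}}}

\title{Limit Synchronization in Markov Decision Processes by Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle
\pagestyle{plain}

\begin{abstract}
A Markov decision process is eventually synchronizing in a set of states if the
controller can gather the probability mass in that set at a common step, exactly
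or in the limit. Doyen, Massart and Shirmohammadi proved that deciding this
property is PSPACE-complete in the sure, almost-sure and limit-sure winning modes,
and that these modes require exponential, infinite and unbounded memory
respectively. We give a short, self-contained proof of the whole theorem.
It has three parts:
(a)~an inequality on value iteration shows that limit-sure winning is always
achieved by strategies of the form $v^k w$, for two fixed words of decision
rules, and the algorithm guesses these words;
(b)~a single reduction gives PSPACE-hardness in all three modes, the exponential
memory bound, and the hardness of universal finiteness for one-letter alternating
automata;
(c)~a single estimate gives the other two memory bounds, also for randomized
strategies.
\end{abstract}

\section{Introduction}

Under a fixed strategy, a Markov decision process (MDP) generates a sequence of
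probability distributions over its states~\cite{KVAK10}. Such a sequence describes,
for instance, a large population of agents that all run the same controller.
The \emph{eventually synchronizing} objective asks that the agents be in a target
set at the same time. It is won \emph{surely} if some strategy gives the target
probability~$1$ at some step, \emph{almost-surely} if one strategy gives it
probabilities arbitrarily close to~$1$, and \emph{limit-surely} if a family of
strategies does so. Doyen, Massart and Shirmohammadi~\cite{DMS14} determined the
complexity and the memory requirement of each mode. Their main theorem is shown in
Table~\ref{tab:results}, and we prove it as
Theorems~\ref{theo:sure}, \ref{theo:almost} and~\ref{theo:limit}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\ Winning mode\ & \ Complexity\ & \ Memory requirement\ \\
\hline
\ Sure & \ PSPACE-complete\ & exponential \\
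\ Almost-sure & PSPACE-complete & infinite \\
\ Limit-sure (with or without exact support)\ & PSPACE-complete & unbounded \\
\hline
\end{tabular}
\end{center}
\caption{The theorem of~\cite{DMS14} on eventually synchronizing objectives.}
\label{tab:results}
\end{table}

The difficulty lies in the limit-sure mode, to which the almost-sure mode reduces.
The upper bound in~\cite{DMS14} has three stages. The target is first replaced by
a periodic predecessor set. The problem is then translated into almost-sure
reachability in an exponentially large product of the MDP with a counter.
Finally, the winning region of this product is guessed slice by slice, together
with paths to the target. The lower bound passes through the emptiness and
universal finiteness problems for one-letter alternating automata, using a clock
made of cycles of prime lengths, and the almost-sure mode has a reduction of its
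own. The journal version~\cite{DMS19} follows the same route, and the quantitative
bounds of~\cite{DB22} build on it. The extension to stochastic games~\cite{Doyen22}
requires more involved arguments.

We work directly with the optimal probability $f_n(q)$ of missing the target
exactly $n$ steps after starting in~$q$. Along a suitable arithmetic progression
of horizons, these vectors can never grow by more than a constant factor. Hence
each coordinate either tends to~$0$ or stays away from~$0$. It follows that one
segment $v$ of an optimal strategy can be repeated, and that the strategies
$v^k w$ are winning for a suitable suffix~$w$ (Lemma~\ref{lem:pump}). The algorithm
only has to guess which entries of the matrices of $v$ and $w$ are positive. The
proof needs no product with a counter and no result on almost-sure reachability.
For the lower bounds, we simulate a Turing machine whose tape disappears when it
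rejects. Accepted inputs are then sure winning and rejected inputs are not even
limit-sure winning, so one reduction serves all modes and no clock is needed.

Several ingredients come from earlier work. From~\cite{DMS14} we take the
exact-support objective, the use of periodic predecessor sets, the
characterizations of sure and almost-sure winning, a three-state example, and
state duplication; we prove all that we use. The encoding of a computation as a
sequence of predecessor sets is that of Jan\v{c}ar and Sawa~\cite{JS07}, who used
it to reprove a theorem of Holzer~\cite{Holzer95}; we add the disappearing tape.
Finite-horizon value iteration is classical~\cite{Puterman94}. It was studied for
the present objective by Balaji et al.~\cite{BKNPS19}, who show that finding
optimal actions for a horizon given in binary is EXPTIME-complete; our algorithm
never computes the values. That monotone homogeneous maps preserve inequalities up
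to a constant factor is a basic tool of nonlinear Perron--Frobenius
theory~\cite{LN12}. Boolean matrices of iterated words are familiar from the
value~$1$ problem for probabilistic automata~\cite{GO10,FGKO15}, where they are an
incomplete certificate in general. Lemma~\ref{lem:pump} shows that for MDPs one
iterated word is always enough.

Besides the standard local description of a Turing machine, we rely on two
outside results: NPSPACE${}={}$PSPACE~\cite{Savitch70}, and the Cayley--Hamilton
theorem.

\section{Markov Decision Processes and Synchronization}\label{sec:def}

We write $\dist(Q)$ for the set of probability distributions over a finite set $Q$,
$\Supp(d)$ for the support of $d$, and $d(T)=\sum_{q\in T}d(q)$. A state is
identified with its Dirac distribution, and $d_U$ is the uniform distribution
on a nonempty set~$U$.

\subsection{Markov decision processes}

An MDP $\M=\tuple{Q,\Act,\delta}$ has finite nonempty sets $Q$ of states and $\Act$
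of actions, and a transition function $\delta:Q\times\Act\to\dist(Q)$. Let $\eta$ be
its least positive transition probability. Let $\post(q,a)=\Supp(\delta(q,a))$ and
\[
\Pre(X)=\{q\in Q\mid \post(q,a)\subseteq X \text{ for some } a\in\Act\}.
\]

\paragraph{Strategies.}
A \emph{strategy} $\alpha$ maps each history $q_0a_0\cdots q_n$ to a distribution
over actions. It is \emph{pure} if these distributions are Dirac. It has
\emph{$m$ modes} if it is implemented with a memory that takes $m$ values: the
distribution over actions depends on the current mode and state, and the next mode
depends on the current mode, the action played and the new state. The pairs
(mode, state) then form a Markov chain $\M(\alpha)$ with $m\abs{Q}$ states.

\paragraph{Words.}
A \emph{rule} is a map $\sigma:Q\to\Act$. Its matrix is
$P_\sigma(q,p)=\delta(q,\sigma(q))(p)$. A \emph{word} is a finite, possibly empty,
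sequence $w=\sigma_1\cdots\sigma_n$ of rules, and
$P_w=P_{\sigma_1}\cdots P_{\sigma_n}$. The positive entries of $P_w$ are at least
$\eta^{\abs{w}}$. Playing the rules of $w$ in order is a pure strategy with
$\abs{w}+1$ modes. We write
\[
qw=\{p\mid P_w(q,p)>0\}\qquad\text{and}\qquad Xw=\textstyle\bigcup_{q\in X}qw .
\]

\subsection{Decision problems}

Given an initial distribution $\mu_0$ and a strategy $\alpha$, let $\M^\alpha_n$ be
the distribution of the state after $n$ steps. For $T\subseteq Q$, let
$\fsum_T(d)=d(T)$ and $\fmax_T(d)=\max_{q\in T}d(q)$. For either function $F$, the
three winning regions are defined by
\begin{align*}
\mu_0\in\win{sure}(F) &\iff \exists\alpha\ \exists n:\ F(\M^\alpha_n)=1,\\
\mu_0\in\win{almost}(F) &\iff \exists\alpha:\ \textstyle\sup_n F(\M^\alpha_n)=1,\\
\mu_0\in\win{limit}(F) &\iff \textstyle\sup_\alpha\sup_n F(\M^\alpha_n)=1.
\end{align*}
Each region is contained in the next. In the variant with \emph{exact support}
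$U\subseteq Q$, we write $\mu_0\in\win{limit}(\fsum_T,U)$ if for every
$\varepsilon>0$ there are $\alpha$ and $n$ with $\M^\alpha_n(T)\geq1-\varepsilon$ and
$\M^\alpha_n(U)=1$. We do not require $T\subseteq U$. The case $U=Q$ is the plain
limit-sure mode. The \emph{membership problem} for a region asks whether it
contains a given $\mu_0$. Our algorithms read only the supports of $\mu_0$ and of
the distributions $\delta(q,a)$.

\paragraph{Remark.}
In each mode, the region for $\fmax_T$ is the union over $q\in T$ of the regions
for $\fsum_{\{q\}}$, because $T$ is finite. It therefore suffices to prove the
upper bounds for $\fsum_T$, and the lower bounds for singleton targets, where the
two functions agree.

\subsection{Value iteration}

A \emph{cost vector} is a map $g:Q\to[0,\infty]$. With the convention
$0\cdot\infty=0$, let $d\cdot g=\sum_q d(q)g(q)$, and define the Bellman operator by
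\[
(Bg)(q)=\min_{a\in\Act}\ \delta(q,a)\cdot g .
\]

\begin{lemma}\label{lem:dp}
For all cost vectors $g,h$ and all $m,n\geq0$:
\begin{enumerate}
\item[(i)] If $g\leq Ch$ with $0<C<\infty$, then $B^ng\leq C\,B^nh$.
\item[(ii)] $B^ng$ is zero exactly on $\Pre^n(\{g=0\})$, and finite exactly on
$\Pre^n(\{g<\infty\})$.
\item[(iii)] $B^ng=P_wg$ for some word $w$ of length $n$. In particular, each finite
value of $B^ng$ is an average of finite values of~$g$.
\item[(iv)] $\M^\alpha_{m+n}\cdot g\geq\M^\alpha_m\cdot B^ng$ for every strategy
$\alpha$ and initial distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it suffices to take $n=1$. Then (i) and (ii) follow from the
definition of $B$. For (iii), choose a minimizing action in each state. For (iv),
if $\pi(q,a)$ is the probability of being in $q$ after $m$ steps and playing $a$,
then $\M^\alpha_{m+1}\cdot g=\sum_{q,a}\pi(q,a)\,(\delta(q,a)\cdot g)
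\geq\M^\alpha_m\cdot Bg$.
\qed
\end{proof}

Let $f_{T,U}$ be the cost vector equal to $0$ on $T\cap U$, to $1$ on $U\setminus T$,
and to $\infty$ outside~$U$. Then $d\cdot f_{T,U}$ is $1-d(T)$ if $d(U)=1$, and
$\infty$ otherwise. By (iii) and (iv), the least value of
$\M^\alpha_n\cdot f_{T,U}$ over all strategies is $\mu_0\cdot B^nf_{T,U}$, and a word
attains it. Using also (ii) with $U=Q$, we obtain
\begin{align}
\exists\alpha:\ \M^\alpha_n(T)=1 &\iff \Supp(\mu_0)\subseteq\Pre^n(T),\label{eq:sure}\\
\mu_0\in\win{limit}(\fsum_T,U) &\iff \textstyle\inf_n\ \mu_0\cdot B^nf_{T,U}=0.
\label{eq:limit}
\end{align}

\section{Turing Machines and One-Letter Alternating Automata}\label{sec:hard}

This section contains the only reduction of the paper.

\paragraph{Turing machines.}
Fix a deterministic one-tape machine that accepts or rejects each input $u$ using
$s\geq3$ cells, where $s$ is polynomial in $\abs{u}$. Index the cells by $\Z_s$; the
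head never crosses between cells $s-1$ and $0$. A configuration is a map
$c:\Z_s\to\Gamma$, where $\Gamma$ consists of the tape symbols and the \emph{head
symbols}, which are pairs of a control state and a tape symbol. We may assume that
the machine accepts by producing a special head symbol $\top$ in cell $0$, after
which its configuration stays the same forever.

Starting from the initial configuration $c_0$, the computation obeys a local rule
\begin{equation}\label{eq:local}
c_{n+1}(i)=\varphi\big(c_n(i-1),c_n(i),c_n(i+1)\big),
\end{equation}
where $\varphi(x,y,z)=y$ if none of $x,y,z$ is a head symbol. We leave $\varphi$
\emph{undefined} on the triples that contain the rejecting control state (or several
head symbols). We use \eqref{eq:local} for all $n$, with $c_{n+1}(i)$ undefined
whenever $\varphi$ or one of its arguments is undefined. Each partial map $c_n$ is
identified with its graph, a subset of $\Z_s\times\Gamma$.

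\paragraph{Relation with MDPs.}
The MDP $\M_u$ has states $(\Z_s\times\Gamma)\cup\{t,\bot\}$, actions
$\Gamma^3\cup\{\sharp\}$, and initial state $q_0=(0,\top)$. In a state $(i,\gamma)$:
\begin{itemize}
\item an action $(x,y,z)$ with $\varphi(x,y,z)=\gamma$ leads to $(i-1,x)$, $(i,y)$ and
$(i+1,z)$, each with probability $\frac13$;
\item the action $\sharp$ leads to $t$ if $c_0(i)=\gamma$.
\end{itemize}
All other transitions, including those from $t$ and $\bot$, lead to $\bot$.
This MDP has $O(s)$ states and can be built in polynomial time.

\begin{lemma}\label{lem:machine}
The following holds in $\M_u$.
\begin{enumerate}
\item[(i)] If the machine accepts $u$ at step $h$, then $q_0\in\Pre^n(\{t\})$ exactly
when $n>h$.
\item[(ii)] If it rejects $u$, then $q_0\notin\Pre^n(\{t\})$ for all $n$, and
$\Pre^N(\{t\})=\emptyset$ for some~$N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction $\Pre(\{t\})=c_0$ and $\Pre(c_n)=c_{n+1}$. Hence
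$\Pre^{n+1}(\{t\})=c_n$, which gives (i). Suppose the machine rejects at step $h$.
Then $c_{h+1}$ is undefined at the position of the head and contains no head symbol.
No head symbol appears afterwards, so $\top$ never occurs. An undefined cell makes
both its neighbours undefined at the next step, so $c_{h+s}=\emptyset$.
\qed
\end{proof}

\begin{lemma}\label{lem:hard}
In each of the three winning modes, the membership problem is PSPACE-hard, even for
a singleton target and a Dirac initial distribution.
\end{lemma}

\begin{proof}
Take a machine for a PSPACE-complete language, and the target $\{t\}$. If $u$ is
accepted, then $q_0$ is sure winning by~\eqref{eq:sure}. If $u$ is rejected, let
$f_n=B^nf_{\{t\},Q}$. By Lemmas~\ref{lem:machine}(ii) and~\ref{lem:dp}(ii), we have
$f_n(q_0)>0$ for all $n$, and $f_N$ is positive everywhere. By
Lemma~\ref{lem:dp}(iii), $f_n(q_0)\geq\min_qf_N(q)$ for $n\geq N$. Thus
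$\inf_nf_n(q_0)>0$, and $q_0$ is not limit-sure winning by~\eqref{eq:limit}.
\qed
\end{proof}

\paragraph{Remark.}
Hardness also holds for $\fmax_Q$, where any state may collect the mass. As
in~\cite{DMS14}, replace each state other than $t$ by two copies, and split the
initial and transition probabilities evenly between them. No copy ever has mass
above $\frac12$, so only $t$ matters. The sets $\Pre^n(\{t\})$ are unchanged up to
duplication, and the proof above applies.

\paragraph{One-letter alternating automata.}
Such an automaton has a set $X_0\subseteq Q$ of accepting states and, for each
state $q$, a formula $\psi_q$ built from states with $\wedge$ and $\vee$. It accepts
length $n$ from the states in $X_n$, where
$X_{n+1}=\{q\mid X_n\text{ satisfies }\psi_q\}$. The \emph{universal finiteness
problem} asks whether every state accepts only finitely many lengths. We do not need
this problem, but its complexity, established in~\cite{DMS14}, follows at once.

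\begin{corollary}
The universal finiteness problem is PSPACE-complete.
\end{corollary}

\begin{proof}
The answer is positive if and only if some $X_n$ is empty. The first such $n$ is
below $2^{\abs{Q}}$, so this can be tested in polynomial space. For hardness, take
the states of $\M_u$, with $X_0=\{t\}$ and
$\psi_q=\bigvee_a\bigwedge_{p\in\post(q,a)}p$. Then $X_n=\Pre^n(\{t\})$, and by
Lemma~\ref{lem:machine} the answer is positive exactly when $u$ is rejected.
\qed
\end{proof}

\section{Eventual Synchronization}\label{sec:event}

It remains to prove the PSPACE upper bounds and the memory bounds.

\subsection{Sure eventual synchronization}

By~\eqref{eq:sure}, $\mu_0$ is sure winning if and only if
$\Supp(\mu_0)\subseteq\Pre^n(T)$ for some~$n$. Every set in the sequence $\Pre^n(T)$
already occurs with $n<2^{\abs{Q}}$. The condition can therefore be tested in
polynomial space, and when it holds, a word of length less than $2^{\abs{Q}}$ wins.

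\begin{lemma}\label{lem:exp}
There are sure winning MDPs with $O(\ell)$ states $(\ell=1,2,\dots)$ and a fixed set
of actions in which every sure winning strategy, pure or randomized, needs
$2^{\Omega(\ell)}$ modes.
\end{lemma}

\begin{proof}
Take $\M_u$ for a machine that, on input $u=0^\ell$, counts in binary in space
$O(\ell)$ and accepts after at least $2^\ell$ steps. Let $\alpha$ have $m$ modes and
give probability~$1$ to $t$ at step~$n$. Then $n>2^\ell$ by~\eqref{eq:sure} and
Lemma~\ref{lem:machine}(i). Consider a path of length $n$ and positive probability
in $\M(\alpha)$. It ends in~$t$. If it repeated a pair (mode, state), removing the
cycle would give a path that reaches $t$ before step $n$, and $\bot$ would have
positive mass at step~$n$. Hence $m\abs{Q}>n>2^\ell$.
\qed
\end{proof}

Together with Lemma~\ref{lem:hard}, this proves the first row of
Table~\ref{tab:results}.

\begin{theorem}\label{theo:sure}
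In the sure winning mode:
\begin{enumerate}
\item (Complexity). Membership is PSPACE-complete.
\item (Memory). Pure strategies with $2^{\abs{Q}}$ modes suffice, and
$2^{\Omega(\abs{Q})}$ modes may be needed even by randomized strategies.
\end{enumerate}
\end{theorem}

\subsection{Almost-sure eventual synchronization}

Consider the following MDP from~\cite{DMS14}, with actions $a,b$, initial state $q_0$
and target $\{q_2\}$. From $q_0$, both actions lead to $q_0$ and $q_1$ with
probability $\frac12$ each. In $q_1$, action $a$ loops and action $b$ leads to $q_2$.
From $q_2$, both actions lead to~$q_0$. One estimate on this MDP gives the memory
lower bounds for both remaining modes.

\begin{lemma}\label{lem:memory}
This MDP is almost-sure winning, but every strategy $\alpha$ with $m$ modes, pure or
randomized, satisfies $\M^\alpha_n(q_2)\leq1-27^{-m}$ for all~$n$.
\end{lemma}

\begin{proof}
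From any distribution, playing $a^{k+1}b$ puts mass at least $1-2^{-k}$ in $q_2$.
Doing so for $k=1,2,\dots$ in turn is almost-sure winning.

Let $\alpha$ have $m$ modes, let $N=3m$, and let $y_j=\M^\alpha_j(q_0)$. Suppose that
$\M^\alpha_n(q_2)=1-\varepsilon$. Then $y_n\leq\varepsilon$ and
$y_{n+1}\geq1-\varepsilon$. Since $y_{j+1}\geq y_j/2$ for all $j$, we have
$y_{n-i}\leq2^i\varepsilon$ for $0\leq i\leq n$. If $n<N$, then $y_0=1$ gives
$\varepsilon\geq2^{-N}$. Otherwise, consider the $N\times N$ stochastic matrix of
$\M(\alpha)$. Its eigenvalues have modulus at most~$1$, so the coefficient of
$x^{N-i}$ in its characteristic polynomial has modulus at most $\binom Ni$. By the
Cayley--Hamilton theorem, $(y_j)$ satisfies the corresponding linear recurrence, and
\[
1-\varepsilon\ \leq\ y_{n+1}\ \leq\ \sum_{i=1}^N\binom Ni\,y_{n+1-i}
\ \leq\ (3^N-1)\,\varepsilon .
\]
In both cases $\varepsilon\geq3^{-N}$.
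\qed
\end{proof}

The next characterization is that of~\cite{DMS14}.

\begin{lemma}\label{lem:almost}
We have $\mu_0\in\win{almost}(\fsum_T)$ if and only if there is a nonempty set $U$
with $\mu_0\in\win{sure}(\fsum_U)$ and $d_U\in\win{limit}(\fsum_T,U)$. In that case a
pure strategy is almost-sure winning.
\end{lemma}

\begin{proof}
Let $\alpha$ be almost-sure winning. Choose steps $n_1,n_2,\dots$, not necessarily
distinct, with $\M^\alpha_{n_i}(T)\to1$. Passing to a subsequence, assume that all
$\M^\alpha_{n_i}$ have the same support~$U$. Then $\mu_0\in\win{sure}(\fsum_U)$.
With $m=\min_in_i$, Lemma~\ref{lem:dp}(iv) gives
\[
\M^\alpha_m\cdot B^{n_i-m}f_{T,U}\ \leq\ \M^\alpha_{n_i}\cdot f_{T,U}\ \longrightarrow\ 0 .
\]
Hence $B^{n_i-m}f_{T,U}$ tends to $0$ on $U$, and $d_U\in\win{limit}(\fsum_T,U)$
by~\eqref{eq:limit}.

Conversely, given $U$, let $w_0$ be a word that brings all the mass of $\mu_0$
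into~$U$. By~\eqref{eq:limit} and Lemma~\ref{lem:dp}(iii), for each $i\geq1$ there is
a word $w_i$ with $P_{w_i}f_{T,U}\leq1/i$ on~$U$. From any distribution supported in
$U$, this word returns all the mass to $U$ and puts at least $1-1/i$ in~$T$. So
playing $w_0w_1w_2\cdots$ (and then anything, if this sequence is finite) is
almost-sure winning.
\qed
\end{proof}

To decide membership, enumerate the sets $U$ and test the two conditions, using
Theorem~\ref{theo:sure} and Lemma~\ref{lem:pspace} below. With
Lemmas~\ref{lem:hard} and~\ref{lem:memory}, we obtain the second row of the table.

\begin{theorem}\label{theo:almost}
In the almost-sure winning mode:
\begin{enumerate}
\item (Complexity). Membership is PSPACE-complete.
\item (Memory). Pure strategies suffice, and infinite memory may be needed even by
randomized strategies.
\end{enumerate}
\end{theorem}

\subsection{Limit-sure eventual synchronization}

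In the three-state MDP above, repeating $a$ keeps the mass in $W=\{q_0,q_1\}$ and
drains it into $R=\{q_1\}$, and then $b$ sends $R$ to the target. The main lemma
says that every limit-sure winning instance has this shape, with words in place of
the actions $a$ and~$b$.

\begin{lemma}\label{lem:pump}
Let $S=\Supp(\mu_0)$. We have $\mu_0\in\win{limit}(\fsum_T,U)$ if and only if there
are sets $R\subseteq W\subseteq Q$ and words $v,w$ such that
\begin{enumerate}
\item[(a)] $S\subseteq W$, \ $Wv\subseteq W$ \ and \ $Ww\subseteq U$;
\item[(b)] $Rv\subseteq R$ \ and \ $Rw\subseteq T$;
\item[(c)] $qv\cap R\neq\emptyset$ for all $q\in W$.
\end{enumerate}
In that case, for all $k\geq1$, the word $v^kw$ puts all the mass in $U$ and mass at
least $1-(1-\eta^{\abs{v}})^k$ in~$T$.
\end{lemma}

\begin{proof}
Assume (a)--(c). Each repetition of $v$ keeps all the mass in $W$, keeps the mass of
$R$ in $R$, and moves at least a fraction $\eta^{\abs{v}}$ of the rest into~$R$.
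Then $w$ sends $W$ into $U$ and $R$ into $T$. This proves the last claim, so $\mu_0$
is winning.

Conversely, let $f_n=B^nf_{T,U}$ and assume $\inf_n\mu_0\cdot f_n=0$. If
$\mu_0\cdot f_n=0$ for some $n$, take $R=W=S$, the empty word for $v$, and a word $w$
with $P_wf_{T,U}=f_n$. So assume that all the numbers $\mu_0\cdot f_n$ are positive.

The pair $(\Pre^n(T\cap U),\Pre^n(U))$ is ultimately periodic in $n$, say with period
$r\geq1$. The infimum is still $0$ on one of the $r$ residue classes of the periodic
part. Thus there is an $m$ such that the vectors $g_k=f_{m+kr}$ $(k\geq0)$ satisfy
$\inf_k\mu_0\cdot g_k=0$ and, by Lemma~\ref{lem:dp}(ii), are all zero on the same set
and all finite on the same set. Define
\[
R=\{q\mid g_0(q)=0\}\qquad\text{and}\qquad W=\{q\mid\textstyle\inf_kg_k(q)=0\}.
\]
Clearly $R\subseteq W$ and $S\subseteq W$.

Choose $C\geq1$ such that $Cg_0\geq1$ outside $R$. Since the finite values of $g_k$
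are at most~$1$, we have $g_k\leq Cg_0$ for all~$k$. Applying $B^{jr}$ gives, by
Lemma~\ref{lem:dp}(i),
\begin{equation}\label{eq:key}
g_{j+k}\leq C\,g_j\qquad\text{for all }j,k\geq0 .
\end{equation}
So a coordinate that is small once stays small, that is, $g_k\to0$ on~$W$. Outside
$W$, by definition, all the $g_k$ are at least some constant $\theta>0$. We can
therefore choose $K$, and then $L>K$, such that
\begin{align}
g_k(q)&<\eta^r\theta &&\text{for all }q\in W\text{ and }k\geq K,\label{eq:K}\\
g_L(q)&<g_K(p) &&\text{for all }q\in W\text{ and }p\notin R.\label{eq:L}
\end{align}
By Lemma~\ref{lem:dp}(iii), there are words $v_k$ of length $r$ with
$g_{k+1}=P_{v_k}g_k$, and a word $w$ with $g_K=P_wf_{T,U}$. Let
$v=v_{L-1}\cdots v_{K+1}v_K$, so that $g_L=P_vg_K$. We check the three conditions.

(a) Let $k\geq K$ and $q\in W$. If $qv_k$ contained a state outside $W$, then
$g_{k+1}(q)\geq\eta^r\theta$, against~\eqref{eq:K}. So $Wv_k\subseteq W$, and hence
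$Wv\subseteq W$. Since $P_wf_{T,U}=g_K$ is finite on $W$, we have $Ww\subseteq U$.

(b) Both $P_vg_K=g_L$ and $P_wf_{T,U}=g_K$ vanish on $R$. As $g_K$ vanishes only on
$R$, and $f_{T,U}$ only within $T$, we get $Rv\subseteq R$ and $Rw\subseteq T$.

(c) For $q\in W$, the value $g_L(q)$ is an average of $g_K$ over $qv$. So
$g_K(p)\leq g_L(q)$ for some $p\in qv$, and $p\in R$ by~\eqref{eq:L}.
\qed
\end{proof}

\begin{lemma}\label{lem:pspace}
Membership in $\win{limit}(\fsum_T,U)$ can be decided in PSPACE.
\end{lemma}

\begin{proof}
Conditions (a)--(c) depend on $v$ and $w$ only through the Boolean matrices that
record the positive entries of $P_v$ and $P_w$. Guess $R$ and $W$. Guess each word
one rule at a time, storing only the Boolean matrix of the current prefix. Since
there are at most $2^{\abs{Q}^2}$ such matrices, words shorter than this suffice.
Then check (a)--(c). This takes nondeterministic polynomial space, and Savitch's
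theorem applies.
\qed
\end{proof}

Hardness is Lemma~\ref{lem:hard}, with $U=Q$. For a fixed winning instance, the
strategies $v^kw$ reach mass $1-\varepsilon$ with $O(\log\frac1\varepsilon)$ modes as
$\varepsilon\to0$. In the MDP of Lemma~\ref{lem:memory}, at least
$\log_{27}\frac1\varepsilon$ modes are necessary. This completes the table.

\begin{theorem}\label{theo:limit}
In the limit-sure winning mode, with or without exact support:
\begin{enumerate}
\item (Complexity). Membership is PSPACE-complete.
\item (Memory). Pure finite-memory strategies suffice for each $\varepsilon>0$, and
unbounded memory may be needed as $\varepsilon\to0$, even by randomized strategies.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{10}

\bibitem{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
\newblock On the complexity of value iteration.
\newblock In {\em Proc. of ICALP}, LIPIcs 132, 2019. arXiv:1807.04920.

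\bibitem{Doyen22}
L.~Doyen.
\newblock Stochastic games with synchronizing objectives.
\newblock In {\em Proc. of LICS}, 2022. arXiv:2202.12767.

\bibitem{DMS14}
L.~Doyen, T.~Massart, and M.~Shirmohammadi.
\newblock Limit synchronization in {M}arkov decision processes.
\newblock In {\em Proc. of FoSSaCS}, LNCS 8412, pages 58--72. Springer, 2014.
arXiv:1310.2935.

\bibitem{DMS19}
L.~Doyen, T.~Massart, and M.~Shirmohammadi.
\newblock The complexity of synchronizing {M}arkov decision processes.
\newblock {\em J. Comput. Syst. Sci.}, 100:96--129, 2019. arXiv:1604.01942.

\bibitem{DB22}
L.~Doyen and M.~van~den Bogaard.
\newblock Bounds for synchronizing {M}arkov decision processes.
\newblock In {\em Proc. of CSR}, 2022. arXiv:2204.12814.

\bibitem{FGKO15}
N.~Fijalkow, H.~Gimbert, E.~Kelmendi, and Y.~Oualhadj.
\newblock Deciding the value 1 problem for probabilistic leaktight automata.
\newblock {\em Log. Methods Comput. Sci.}, 11(2), 2015. arXiv:1504.04136.

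\bibitem{GO10}
H.~Gimbert and Y.~Oualhadj.
\newblock Probabilistic automata on finite words: Decidable and undecidable problems.
\newblock In {\em Proc. of ICALP (2)}, LNCS 6199, pages 527--538. Springer, 2010.

\bibitem{Holzer95}
M.~Holzer.
\newblock On emptiness and counting for alternating finite automata.
\newblock In {\em Developments in Language Theory}, pages 88--97, 1995.

\bibitem{JS07}
P.~Jan\v{c}ar and Z.~Sawa.
\newblock A note on emptiness for alternating finite automata with a one-letter
alphabet.
\newblock {\em Inf. Process. Lett.}, 104(5):164--167, 2007.

\bibitem{KVAK10}
V.~A. Korthikanti, M.~Viswanathan, G.~Agha, and Y.~Kwon.
\newblock Reasoning about {MDP}s as transformers of probability distributions.
\newblock In {\em Proc. of QEST}, pages 199--208. IEEE Computer Society, 2010.

\bibitem{LN12}
B.~Lemmens and R.~Nussbaum.
\newblock {\em Nonlinear Perron--Frobenius Theory}.
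\newblock Cambridge University Press, 2012.

\bibitem{Puterman94}
M.~L. Puterman.
\newblock {\em Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
\newblock Wiley, 1994.

\bibitem{Savitch70}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape complexities.
\newblock {\em J. Comput. Syst. Sci.}, 4(2):177--192, 1970.

\end{thebibliography}

\end{document}
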